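\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}, ref={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
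\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\tKu}{\widetilde{\Ku}}
\newcommand{\hKu}{\widehat{\Ku}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\title[Resolving Kuznetsov components of quartic double fivefolds]
{Crepant resolutions for Kuznetsov components of quartic double fivefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Perry, and Zhao showed that the Kuznetsov component of a general quartic
double fivefold singular along a line is crepantly resolved by a non-projective
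Calabi--Yau threefold with a nontrivial Brauer class. We give a short proof.
Crepancy comes down to a vanishing on the singular line, and both
non-projectivity and nontriviality of the twist follow from the fact that the
covering involution acts trivially on even cohomology. The same method recovers
their untwisted resolution for a family of rational specializations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the base field $k$ is algebraically closed of characteristic $0$.
A \emph{quartic double fivefold} is a double cover $X \to \PP^5$ whose branch
locus is a quartic hypersurface $Y$. Whatever the singularities of $Y$, the
\emph{Kuznetsov component} of $X$ is the category
\[
\Ku(X) \coloneqq \{ F \in \Db(X) \mid \Hom^\bullet(\sO_X(m),F) = 0
\text{ for } m = 0,1,2,3 \}.
\]
For smooth $X$ it is a Calabi--Yau category of dimension $3$
\cite[Corollary 4.6]{Kuz:CY}. Motivated by Kuznetsov's rationality conjecture
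and by a noncommutative form of Reid's fantasy, Cheng, Perry, and Zhao connected
this category to geometric Calabi--Yau threefolds by degenerating $X$ and then
resolving. Our aim is to give simpler proofs of their two theorems. The main
one is the following.

\begin{thm}[{\cite[Theorem 1.3]{CPZ}}]\label{thm-general}
Let $Y \subset \PP^5$ be general among quartics singular along a line $L$, and
let $X$ be the associated double fivefold. Then $\Ku(X)$ has a crepant
categorical resolution $\Db(W^+,\cA^+)$, in which $W^+$ is a smooth, proper,
non-projective Calabi--Yau algebraic space of dimension $3$, and $\cA^+$ is an
Azumaya algebra on $W^+$ with nontrivial Brauer class.
\end{thm}

As in \cite{CPZ}, we project from $L$ to get a quadric surface bundle
$\tX \to \PP^3$, and pass through the derived category of its even Clifford
algebra $\cB$. Each of the four steps that follow is done differently.

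\begin{enumerate}
\item \emph{Crepancy.} The argument in \cite{CPZ} decomposes the derived
category of the exceptional divisor of $\tX \to X$ and applies Kuznetsov's
theory of resolutions by Lefschetz decompositions \cite{Kuz:res}. We take the
orthogonal to eight line bundles, and use only that a complex on
$L \cong \PP^1$ with two consecutive acyclic twists is zero.

\item \emph{Comparison with $\Db(\PP^3,\cB)$.} This takes eight steps in
\cite{CPZ}, involving line bundles and torsion sheaves. Here it takes two
mutations, each through a single line bundle.

\item \emph{The pair $(W^+,\cA^+)$.} In \cite{CPZ} this is taken from
\cite{Kuz:lines}, where it is obtained by flipping the relative Fano scheme of
lines and running a minimal model program. We construct it, and prove the derived
equivalence, from three explicit $2 \times 2$ matrices.

\item \emph{Non-projectivity and the Brauer class.} These have separate proofs
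in \cite{CPZ}. The first uses Clemens's defect formula and a resolution of a
symmetric determinantal ideal; the second uses an analysis of the proof of the
Ravindra--Srinivas theorem on class groups. We observe that the covering
involution of $\tX$ acts trivially on even cohomology, yet exchanges the two
simple $\cB$-modules at a node of the discriminant. This forces an exceptional
curve of $W^+$ to be numerically trivial, and both statements follow at once.
\end{enumerate}

Apart from standard foundational results, the only input is Kuznetsov's
theorem on quadric fibrations \cite{Kuz:quadric}, which is also used in
\cite{CPZ} and is recalled as Theorem~\ref{thm-quadric}. The first two steps do
not need $\tX$ to be smooth. Repeating them for one more blowup gives the second
theorem, with no analysis of singularities.

\begin{thm}[{\cite[Theorem 1.5]{CPZ}}]\label{thm-special}
Let $Y \subset \PP^5$ be general among quartics which are singular along a line
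$L$ and tangent, along a smooth quadric surface, to a $3$-plane $P$ disjoint
from $L$. Then the associated double fivefold $X$ is rational, and $\Ku(X)$ has
a crepant categorical resolution $\Db(W^{++})$ with $W^{++}$ a smooth projective
Calabi--Yau threefold.
\end{thm}

\begin{remark}[Earlier work]
The varieties in \S\ref{S:geometry} and \S\ref{S:special} are those of
\cite{CPZ}, and our two mutations, with the vanishing behind them, can be found
within Steps 1, 2, and 4 of \cite[\S3.2]{CPZ}. Lemma~\ref{criterion} isolates
the duality argument of \cite[\S4]{Kuz:res}. The statement of
Proposition~\ref{twisted} is due to Kuznetsov \cite{Kuz:lines}; Cheng and
Olander \cite{CO} have since proved results of this type in any even relative
dimension, using moduli of spinor sheaves. Our proof of it combines three known
ideas: gluing local small resolutions, as in Addington \cite{Add}; viewing the
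conifold algebra as a Clifford algebra, as in Le~Bruyn--Symens
\cite[Lemma 5.3]{LS}; and tilting, as in Van den Bergh \cite{VdB}. The link
between torsion exceptional curves and Brauer classes for determinantal octic
double solids is studied, through conifold transitions, in \cite{KKSS,KS}.
\end{remark}

\medskip
\noindent\textbf{Outline.}
We set up the quadric bundle in \S\ref{S:geometry}, prove
Theorem~\ref{thm-general} in \S\ref{S:general}, and prove
Theorem~\ref{thm-special} in \S\ref{S:special}.

\medskip
\noindent\textbf{Conventions.}
Pullbacks, pushforwards, and tensor products are taken in the derived sense, and
$\Db$ denotes complexes with bounded coherent cohomology. Projective bundles
parameterize lines. For an object $M$, the categories $M^\perp$ and
${}^\perp M$ are defined by the vanishing of $\Hom^\bullet(M,-)$ and
$\Hom^\bullet(-,M)$. A smooth proper threefold is \emph{Calabi--Yau} if its
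canonical bundle is trivial and $\rH^1(\sO) = \rH^2(\sO) = 0$.

Let $\cK \subset \Db(T)$ and $\cK' \subset \Db(T')$ be triangulated
subcategories, with $T$ and $T'$ projective varieties, and write $\cK^\perf$ for
the perfect complexes in $\cK$. We call $\cK'$ \emph{crepant over} $\cK$ if there
are exact functors $f_* \colon \cK' \to \cK$ and
$f^* \colon \cK^\perf \to (\cK')^\perf$, with natural isomorphisms
\[
\Hom(f^*G,F) \cong \Hom(G,f_*F)
\quad\text{and}\quad
\Hom(F,f^*G) \cong \Hom(f_*F,G),
\]
such that the unit $G \to f_*f^*G$ is invertible. This relation is transitive.
If moreover $T'$ is smooth and $\cK'$ is admissible, then $\cK'$, or any category
equivalent to it, is a \emph{crepant categorical resolution} of $\cK$. This is
the notion used in \cite{CPZ}, also known as a weakly crepant resolution
\cite{Kuz:res}.

\section{Geometry of quartics with a double line}\label{S:geometry}

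\subsection{The quadric surface bundle}
Choose coordinates $x_0,\dots,x_3,y_1,y_2$ on $\PP^5$ with $L = \{x = 0\}$. A
quartic $Y$ is singular along $L$ exactly when its equation is
$\theta(y_1,y_2,1)$, where
\[
\theta = \sum_{i,j=1}^3 \theta_{ij}(x)\,y_iy_j,
\qquad \theta_{ij} = \theta_{ji},
\qquad
(\deg \theta_{ij}) = \begin{pmatrix} 2&2&3\\ 2&2&3\\ 3&3&4 \end{pmatrix}.
\]
Thus $\theta$ is a quadratic form on the bundle
$\cF \coloneqq \sO(-1)^{\oplus 2} \oplus \sO(-2)$ over $\PP^3$. We always assume
that the equation of $Y$ is not a square, so that $X$ is a variety.

The blowup of $\PP^5$ along $L$ is $\PP\cF \subset \PP^5 \times \PP^3$. Write
$H$ and $h$ for the hyperplane classes of the two factors, and for their
pullbacks. The relative hyperplane class of $\PP\cF$ is $H+h$, the blowdown is
$(y_3x : y_1 : y_2)$, and the exceptional divisor $E = \{y_3 = 0\}$ has class
$H-h$. The equation of $Y$ pulls back to $y_3^2\theta$. Hence the double cover
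\[
\tX \coloneqq \{ z^2 - \theta = 0 \} \subset \PP(\sO \oplus \cF)
\]
of $\PP\cF$ has a birational morphism $b \colon \tX \to X$, given by the square
root $y_3z$. It is also a flat quadric surface bundle
$\pi \colon \tX \to \PP^3$. On the Cartier divisor
$Z \coloneqq \{y_3 = 0\} \subset \tX$, of class $H-h$, the morphism $b$ factors
through the line $L \subset X$.

\begin{lemma}\label{facts}
The varieties $X$ and $\tX$ are Gorenstein, and
\begin{enumerate}
\item\label{facts.K}
$\omega_{\tX} \cong \sO(-2H-2h) \cong (b^*\omega_X)(2Z)$;
\item\label{facts.pi}
$\pi_*\sO(-H) = 0$, $\pi_*\sO = \sO$, and
$\pi_*\sO(H) \cong \sO(-1) \oplus \sO^{\oplus 2} \oplus \sO(1)$;
\item\label{facts.b}
the natural map $\sO_X \to b_*\sO(jZ)$ is an isomorphism for $j = 0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both are double covers of smooth varieties. Item \ref{facts.K} follows from
$K_{\PP\cF} = -6H+3E$, as the branch divisors have classes $4H$ and $2H+2h$.
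Item \ref{facts.pi} follows from the ideal sheaf sequence of $\tX$ in the
$\PP^3$-bundle $\PP(\sO \oplus \cF)$. Item \ref{facts.b} may be checked after
pushing forward along the finite map $X \to \PP^5$. The pushforward of $\sO(jZ)$
to $\PP\cF$ is $\sO(jE) \oplus \sO((j+1)E - 2H)$. Since $L$ has codimension $4$,
the sheaf $\sO(iE)$ pushes forward to $\sO_{\PP^5}$ for $0 \leq i \leq 3$. So we
get $\sO \oplus \sO(-2H)$, which is the pushforward of $\sO_X$.
\end{proof}

\subsection{The general quartic}
Let $D \subset \PP^3$ be the octic $\{\det\theta = 0\}$, and let
$\Sigma \subset D$ be the set of points where $\theta$ has rank $1$.

\begin{lemma}\label{generic}
For general $\theta$, the variety $\tX$ is smooth, $\Sigma$ is finite and
nonempty, and $D \setminus \Sigma$ is smooth. Every $s \in \PP^3$ has an affine
\'etale neighborhood $U$ on which, in a suitable basis $e_0,e_1,e_2$ of $\cF$,
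\begin{equation}\label{normal-form}
\theta = u_0^2 + a_1u_1^2 + a_2u_1u_2 + a_3u_2^2
\end{equation}
for a morphism $a \colon U \to \bA^3$. If $s \in \Sigma$, we may assume that $a$
is \'etale and $a^{-1}(0)$ is one point.
\end{lemma}

\begin{proof}
The bundle $\Sym^2\cF^\vee$ is globally generated. By Bertini's theorem and
generic smoothness, a general $\theta$ defines a smooth divisor in $\PP\cF$, and
is transverse to the loci of forms of rank $2$, $1$, and $0$. These have
codimensions $1$, $3$, and $6$. So $\tX$ and $D \setminus \Sigma$ are smooth,
$\Sigma$ is finite, and $\theta$ vanishes nowhere. Completing the square and
adjoining the square root of a unit gives \eqref{normal-form}. There the rank $1$
locus is $\{a = 0\}$, so transversality at $s \in \Sigma$ says that $a$ is \'etale
at $s$; now shrink $U$.

Finally, the form $x_0^4y_3^2 + x_0(x_1y_1^2 + x_2y_1y_2 + x_3y_2^2)$ meets the
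rank $1$ locus transversally at $(1:0:0:0)$. Thus the variety of pairs
$(\theta,s)$ with $\theta(s)$ of rank $1$ is \'etale over the space of forms at
some point. It therefore dominates that space, and $\Sigma \neq \varnothing$ for
general $\theta$.
\end{proof}

\section{General case: a twisted Calabi--Yau resolution}\label{S:general}

Up to and including Proposition~\ref{swap}, we do not assume that $\theta$ is
general.

\subsection{Crepancy}
We will use the following criterion twice.

\begin{lemma}\label{criterion}
Let $f \colon T' \to T$ be a birational morphism of projective Gorenstein
varieties with $f_*\sO_{T'} = \sO_T$ and
$\omega_{T'} \cong (f^*\omega_T)(\Delta)$, where $\Delta$ is an effective Cartier
divisor. Let $\cK \subset \Db(T)$ and $\cK' \subset \Db(T')$ be triangulated
subcategories with $f^*\cK^\perf \subset \cK'$. Suppose that for all $F \in \cK'$
the natural map $f_*F \to f_*(F(\Delta))$ is an isomorphism between objects of
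$\cK$. Then $\cK'$ is crepant over $\cK$.
\end{lemma}

\begin{proof}
The first adjunction is the usual one, and its unit is invertible by the
projection formula. For perfect $G$ we have $f^!G \cong (f^*G)(\Delta)$, so
Grothendieck duality gives
\[
\Hom(F,f^*G) \cong \Hom(F(\Delta),f^!G) \cong \Hom(f_*(F(\Delta)),G)
\cong \Hom(f_*F,G). \qedhere
\]
\end{proof}

Define $\tKu(X) \subset \Db(\tX)$ to be the right orthogonal to the eight line
bundles
\begin{equation}\label{eight}
\begin{array}{llll}
\sO, & \sO(H), & & \\[2pt]
\sO(-Z), & \sO(H-Z), & \sO(2H-Z), & \sO(3H-Z), \\[2pt]
 & & \sO(2H-2Z), & \sO(3H-2Z).
\end{array}
\end{equation}

\begin{lemma}\label{crepant}
The category $\tKu(X)$ is crepant over $\Ku(X)$.
\end{lemma}

\begin{proof}
For $F \in \Db(\tX)$ put $F_j \coloneqq b_*(F(jZ))$, so that
\[
\Hom^\bullet(\sO(mH-jZ),F) = \Hom^\bullet(\sO_X(m),F_j).
\]
If $F = b^*G$ with $G \in \Ku(X)^\perf$, then $F_0 \cong F_1 \cong F_2 \cong G$
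by Lemma~\ref{facts}\ref{facts.b}, so $F \in \tKu(X)$.

Now take any $F \in \tKu(X)$. The middle row of \eqref{eight} says that
$F_1 \in \Ku(X)$. The cone of the natural map $F_{j-1} \to F_j$ is the
pushforward of $F(jZ)|_Z$, hence is the pushforward of some $K_j \in \Db(L)$.
The first two columns of \eqref{eight} show that $K_1$ and $K_1(-1)$ have no
cohomology, and the last two show the same for $K_2(-2)$ and $K_2(-3)$. Two
consecutive line bundles generate $\Db(\PP^1)$, so $K_1 = K_2 = 0$. Thus
$F_0 \to F_1 \to F_2$ are isomorphisms, and Lemma~\ref{criterion} applies with
$\Delta = 2Z$.
\end{proof}

\subsection{Comparison with the Clifford category}
Consider the category
\[
\cC \coloneqq \{ F \in \Db(\tX) \mid \pi_*F = \pi_*(F(-H)) = 0 \}.
\]

\begin{prop}\label{swap}
There is an equivalence $\cC \simeq \tKu(X)$ which identifies the perfect
complexes on the two sides. Hence $\cC$ is crepant over $\Ku(X)$.
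\end{prop}

\begin{proof}
Let $\cR$ be the right orthogonal to the six line bundles $\sO(mH+nh)$ with
$m \in \{0,1\}$ and $n \in \{0,1,2\}$, and put
\[
M_1 \coloneqq \sO(-h), \qquad M_2 \coloneqq \sO(h-H).
\]
As $Z = H-h$, the list \eqref{eight} consists of these six, $M_2$, and
$\sO(2H+h) = M_1 \otimes \omega_{\tX}^{-1}$. As four consecutive line bundles
generate $\Db(\PP^3)$, the category $\cC$ is the right orthogonal to the same
six, $M_1$, and $\sO(H+3h) = M_2 \otimes \omega_{\tX}^{-1}$. Serre duality on the
Gorenstein variety $\tX$ therefore gives
\[
\cC = \cR \cap M_1^\perp \cap {}^\perp M_2
\qquad\text{and}\qquad
\tKu(X) = \cR \cap {}^\perp M_1 \cap M_2^\perp.
\]

By Lemma~\ref{facts}\ref{facts.pi}, every line bundle on $\tX$ is exceptional,
and the following have no cohomology:
\[
\sO(-H+ih) \ \ (i \in \mathbf{Z}), \qquad
\sO(-h),\ \sO(-2h),\ \sO(-3h), \qquad \sO(H-2h).
\]
Since $M_1 \otimes M_2^{-1} = \sO(H-2h)$, the objects $M_1$ and $M_2$ are
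orthogonal in both directions. Both lie in $\cR$: indeed,
$\Hom^\bullet(\sO(mH+nh),M_1)$ is the cohomology of $\sO(-mH-(n+1)h)$, and
$\Hom^\bullet(\sO(mH+nh),M_2)$ is Serre dual to that of $\sO((m-1)H+(n-3)h)$.

For a line bundle $M$ and $F \in \Db(\tX)$, both $\Hom^\bullet(M,F)$ and, by
duality, $\Hom^\bullet(F,M)$ are finite-dimensional. So the mutations
\[
\mathbf{L}_M F = \Cone(\Hom^\bullet(M,F) \otimes M \to F), \quad
\mathbf{R}_M F = \Cone(F \to \Hom^\bullet(F,M)^\vee \otimes M)[-1]
\]
are defined, and give inverse equivalences between ${}^\perp M$ and $M^\perp$
\cite{BK}. They visibly preserve any triangulated subcategory containing $M$,
such as that of perfect complexes. We obtain equivalences
\[
\cC \xrightarrow{\ \mathbf{R}_{M_1}\ }
\cR \cap {}^\perp M_1 \cap {}^\perp M_2
\xrightarrow{\ \mathbf{L}_{M_2}\ } \tKu(X). \qedhere
\]
\end{proof}

For the rest of this section $\theta$ is general. Let $\cB_0$ and $\cB_1$ be the
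even and odd parts of the Clifford algebra of the form $z^2 - \theta$ on
$\sO \oplus \cF$. On $\PP(\sO \oplus \cF)$, with relative hyperplane bundle
$\sO(1)$, left multiplication by the tautological vector is a map
$\cB_0 \otimes \sO(-2) \to \cB_1 \otimes \sO(-1)$. Its cokernel is a sheaf $\cE$
of right $\pi^*\cB_0$-modules on $\tX$. For the flat quadric fibration $\pi$,
Kuznetsov's theorem reads as follows, after a twist by a line bundle.

\begin{thm}[{\cite[\S4, Theorem 4.2]{Kuz:quadric}}]\label{thm-quadric}
The functor $\Phi(N) \coloneqq \cE \otimes_{\pi^*\cB_0} \pi^*N$ is an equivalence
from $\Db(\PP^3,\cB_0)$ onto $\cC$, which is an admissible subcategory of
$\Db(\tX)$.
\end{thm}

Let $\cB$ be the full Clifford algebra of $(\cF,\theta)$, and let $\varepsilon$
be the basis vector of the summand $\sO$. For $v \in \cF$ we have
$(v\varepsilon)^2 = \theta(v)$, and $v \mapsto v\varepsilon$ identifies $\cB$ with
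$\cB_0$. Since $\tX$ is smooth, we conclude that
\emph{$\Db(\PP^3,\cB)$ is a crepant categorical resolution of $\Ku(X)$.}

The isometry $\varepsilon \mapsto -\varepsilon$ induces both the covering
involution $\iota$ of $\tX \to \PP\cF$ and the automorphism $v \mapsto -v$ of
$\cB$. Write $N^\iota$ for the twist of a $\cB$-module $N$ by the latter.
Clifford multiplication, and hence $\cE$, is equivariant for isometries, so
\begin{equation}\label{equivariance}
\Phi(N^\iota) \cong \iota^*\Phi(N).
\end{equation}

\subsection{The small resolution and its Azumaya algebra}
We begin with the local model. Grade $S \coloneqq k[p_1,p_2,r_1,r_2]$ by
$\deg p_i = 1$ and $\deg r_i = -1$. Then $\Spec S_0$ is the threefold node, and
\[
V \coloneqq (\Spec S \setminus \{p_1 = p_2 = 0\})/\mathbf{G}_m
\longrightarrow \Spec S_0
\]
is its usual small resolution: $V$ is the total space of $\sO(-1)^{\oplus 2}$
over $\PP^1$, and the zero section is contracted to the vertex. Let
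$\cT \coloneqq \sO_V(1) \oplus \sO_V$. Map $\Spec S_0$ to
$\bA^3 = \Spec k[a_1,a_2,a_3]$ by
\[
a_1u_1^2 + a_2u_1u_2 + a_3u_2^2 = (p_1u_1 + p_2u_2)(r_1u_1 + r_2u_2).
\]
The vertex is the only point over $0$.

\begin{lemma}\label{local}
The bundle $\cEnd(\cT)$ has no higher cohomology. The algebra $\End(\cT)$ has
center $S_0$, and the Clifford algebra of the form \eqref{normal-form} over
$k[a_1,a_2,a_3]$ maps isomorphically onto it by
\[
e_0 \mapsto \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad
e_1 \mapsto \begin{pmatrix} 0 & p_1 \\ r_1 & 0 \end{pmatrix}, \qquad
e_2 \mapsto \begin{pmatrix} 0 & p_2 \\ r_2 & 0 \end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Pushing forward to $\PP^1$ shows that $\rH^\bullet(V,\sO(n))$ is $S_n$, placed in
degree $0$, for $n \geq -1$. This gives the vanishing, and shows that
$\End(\cT) = \left(\begin{smallmatrix} S_0 & S_1 \\ S_{-1} & S_0 \end{smallmatrix}\right)$,
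whose center is $S_0$.

The three matrices satisfy the Clifford relations. The algebra they generate
contains both diagonal idempotents, hence the four matrices with a single
off-diagonal entry $p_i$ or $r_i$. A monomial of degree $0$ or $\pm 1$ is an
alternating product of $p$'s and $r$'s, so the map is surjective. The $a_i$ are
algebraically independent in $S_0$, since every binary form factors. They are
invariant under $p \leftrightarrow r$, whereas $p_1r_2$ is not. So $S_0$ and
$S_{\pm 1}$ have rank at least $2$ over $k[a_1,a_2,a_3]$, and $\End(\cT)$ has
rank at least $8$. The Clifford algebra is free of rank $8$, so the map is
injective.
\end{proof}

For a generically nondegenerate ternary form over a variety, the center of the
Clifford algebra has local basis $1,\delta$, where $\delta$ is the
antisymmetrized product of three basis vectors, and $\delta^2$ is minus the
determinant. This is checked in an orthogonal basis at the generic point. So the
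center of $\cB$ is $\sO \oplus \det\cF = \sO \oplus \sO(-4)$, and its spectrum
$W$ is the double cover of $\PP^3$ branched along the octic $D$. In particular,
$W$ is smooth away from $\Sigma$, and
\begin{equation}\label{CY}
\omega_W \cong \sO_W, \qquad \rH^1(\sO_W) = \rH^2(\sO_W) = 0.
\end{equation}
The Clifford algebra and $\delta$ commute with base change. So over a
neighborhood $U$ as in Lemma~\ref{generic}, the pair $(W,\cB)$ is the pullback
along $a$ of $(\Spec S_0,\End(\cT))$. Over $\bA^3 \setminus \{0\}$ the latter
agrees with $(V,\cEnd(\cT))$. Hence $\cB$ is an Azumaya algebra on $W$ away from
$\Sigma$.

For each $s \in \Sigma$ choose $U_s$ as in the last sentence of
Lemma~\ref{generic}, and set
\[
U_s^+ \coloneqq U_s \times_{\bA^3} V.
\]
This is a small resolution of $U_s \times_{\PP^3} W$ with one exceptional curve
$C_s \cong \PP^1$. Away from that curve, the pair $(U_s^+,\cEnd(\cT))$ is
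identified with the pullback of $(W,\cB)$. The $U_s$ and $\PP^3 \setminus \Sigma$
form an \'etale cover of $\PP^3$ with exactly one point over each point of
$\Sigma$. So all overlaps lie over $\PP^3 \setminus \Sigma$, except for the open
and closed diagonals $U_s \subset U_s \times_{\PP^3} U_s$. Our identifications,
with the identity on these diagonals, therefore form a descent datum. By descent
for algebraic spaces \cite[Tag 0ADV]{Stacks} and for coherent sheaves, we get a
proper small resolution $W^+ \to W$ and an Azumaya algebra $\cA^+$ on $W^+$,
equal to $\cB$ away from $\Sigma$ and to $\cEnd(\cT)$ on each $U_s^+$. Write
$\rho \colon W^+ \to \PP^3$ for the projection.

\begin{prop}\label{twisted}
The algebraic space $W^+$ is a smooth proper Calabi--Yau threefold, and
$\rho_* \colon \Db(W^+,\cA^+) \to \Db(\PP^3,\cB)$ is an equivalence.
\end{prop}

\begin{proof}
The first claim follows from \eqref{CY}, because $W^+ \to W$ is small and nodes
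are rational singularities.

Lemma~\ref{local} and flat base change give $\rho_*\cA^+ = \cB$. Work first with
bounded above complexes with coherent cohomology, where $\rho_*$ has the left
adjoint $N \mapsto \cA^+ \otimes_{\rho^*\cB} \rho^*N$. The unit of this
adjunction is invertible on $\cB$. It is therefore invertible in general, since
every $N$ locally has a free resolution and $\rho_*$ has finite cohomological
dimension. Consequently $\rho_*$ kills the cone of the counit. It remains to show
that if $\rho_*F$ is zero, or bounded, then so is $F$: the first statement makes
$\rho_*$ an equivalence, and the second shows that it restricts to an equivalence
of bounded categories.

Both statements are local on $\PP^3$, and are clear away from $\Sigma$, where
$\rho$ is finite. On $U_s^+$, Morita equivalence gives $F \cong \cT \otimes G$
for a complex $G$ of $\sO$-modules. Let $G'$ be the pushforward of $G$ along the
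affine morphism $U_s^+ \to V \to \PP^1$. Then $\rho_*F$ is given on the affine
scheme $U_s$ by $\RG(G'(1)) \oplus \RG(G')$. Beilinson's triangle on $\PP^1$,
\[
\RG(G') \otimes \sO(-2) \to \RG(G'(1)) \otimes \sO(-1) \to G',
\]
shows that $G'$, and hence $F$, is zero or bounded whenever $\rho_*F$ is.
\end{proof}

\subsection{Non-projectivity and the Brauer class}
Write $\chi(G,F) \coloneqq \sum_i (-1)^i \dim\Hom(G,F[i])$.

\begin{lemma}\label{involution}
For all $F,G \in \Db(\tX)$ we have $\chi(G,\iota^*F) = \chi(G,F)$.
\end{lemma}

\begin{proof}
The involution $\iota$ fixes pointwise the smooth divisor $\{z = 0\}$. Its class
$H+h$ is ample, since $\tX \to \PP^5 \times \PP^3$ is finite. By the Lefschetz
hyperplane theorem, the $\ell$-adic cohomology $\rH^i(\tX,\mathbf{Q}_\ell)$
injects into that of this fourfold for $i \leq 4$. So $\iota$ acts trivially for
$i \leq 4$, and by Poincar\'e duality for $i \geq 6$. This covers all even $i$.
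Hence $F$ and $\iota^*F$ have the same Chern character in cohomology, and the
claim follows from Hirzebruch--Riemann--Roch.
\end{proof}

\begin{prop}\label{degree-zero}
Every line bundle $\cL$ on $W^+$ has degree $0$ on each curve $C_s$.
\end{prop}

\begin{proof}
Consider the $\cA^+$-modules
\[
N_+ \coloneqq \cT|_{C_s}(-1) = \sO_{C_s} \oplus \sO_{C_s}(-1), \qquad
N_- \coloneqq \cT|_{C_s}(-2) = \sO_{C_s}(-1) \oplus \sO_{C_s}(-2).
\]
Then $\rho_*N_+$ and $\rho_*N_-[1]$ are one-dimensional $\cB$-modules supported
at $s$, coming from the first and the second summand, respectively. By
Lemma~\ref{local}, $e_0$ acts on them by $+1$ and $-1$. The elements $e_1$ and
$e_2$ anticommute with $e_0$, so act by zero. Thus
$(\rho_*N_+)^\iota \cong \rho_*N_-[1]$. The functor $\Phi \circ \rho_*$ is fully
faithful, so \eqref{equivariance} and Lemma~\ref{involution} give
\[
\chi(G,N_+) + \chi(G,N_-) = 0 \qquad \text{for all } G \in \Db(W^+,\cA^+).
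\]
Take $G = \cA^+ \otimes \cL^{-1}$ and let $d$ be the degree of $\cL$ on $C_s$.
Then $\chi(G,N_\pm) = \chi(C_s, N_\pm \otimes \cL) = 2d \pm 1$, so $4d = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By Proposition~\ref{swap}, Theorem~\ref{thm-quadric}, and
Proposition~\ref{twisted}, the category $\Db(W^+,\cA^+)$ is a crepant categorical
resolution of $\Ku(X)$, and $W^+$ is a smooth proper Calabi--Yau threefold. By
Lemma~\ref{generic} there is at least one curve $C_s$. No line bundle has
positive degree on it, so $W^+$ is not projective. If the Brauer class of $\cA^+$
were trivial, then $\cA^+ \cong \cEnd(\cV)$ for a vector bundle $\cV$ of rank
$2$. As $\cA^+|_{C_s} \cong \cEnd(\sO(1) \oplus \sO)$, we would have
$\cV|_{C_s} \cong \sO(n+1) \oplus \sO(n)$ for some $n$. Then $\det\cV$ would have
odd degree on $C_s$, contradicting Proposition~\ref{degree-zero}.
\end{proof}

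\section{Special case: an untwisted resolution}\label{S:special}

Let $Y$ be as in Theorem~\ref{thm-special}, and choose the coordinates so that
$P = \{y_1 = y_2 = 0\}$. Then $\theta_{33} = q^2$, where the quadric $q$ and the
remaining $\theta_{ij}$ are general.

\subsection{A complete intersection and its blowup}
Substituting $z + qy_3$ for $z$ turns the equation of $\tX$ into $g_2 + y_3g_1$,
where
\[
g_1 \coloneqq 2(qz - \theta_{13}y_1 - \theta_{23}y_2), \qquad
g_2 \coloneqq z^2 - \theta_{11}y_1^2 - 2\theta_{12}y_1y_2 - \theta_{22}y_2^2.
\]
Let $\PP' \coloneqq \PP(\sO \oplus \sO(-1)^{\oplus 2})$ be the $\PP^2$-bundle
over $\PP^3$ with fiber coordinates $z,y_1,y_2$ and relative hyperplane class
$\xi$. Then $g_1$ and $g_2$ are sections of $\sO(\xi+2h)$ and $\sO(2\xi)$. Set
\[
W^{++} \coloneqq \{ g_1 = g_2 = 0 \} \subset \PP'.
\]

\begin{lemma}\label{special-CY}
The scheme $W^{++}$ is a smooth projective Calabi--Yau threefold.
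\end{lemma}

\begin{proof}
The two equations are independent general members of base point free linear
systems, so $W^{++}$ is smooth of codimension $2$ by Bertini's theorem. Since
$K_{\PP'} = -3\xi-2h$, adjunction shows that its canonical bundle is trivial. The
middle term of the Koszul resolution
$\omega_{\PP'} \to \sO(-\xi-2h) \oplus \sO(-2\xi) \to \sO$ has no cohomology, so
$\rH^\bullet(\sO_{W^{++}}) = k \oplus k[-3]$.
\end{proof}

The locus $\Pi \coloneqq \{z = y_1 = y_2 = 0\}$ lies in $\tX$ and is a section of
$\pi$. The blowup of $\PP(\sO \oplus \cF)$ along $\Pi$ is a $\PP^1$-bundle over
$\PP'$, with fiber coordinates $t,y_3$, blowdown $(tz : ty_1 : ty_2 : y_3)$, and
exceptional divisor $E' = \{t = 0\}$. On it we have $\xi = H + h - E'$, and the
equation of $\tX$ becomes $t(tg_2 + y_3g_1)$. The hypersurface
\[
\hX \coloneqq \{ tg_2 + y_3g_1 = 0 \}
\]
is, by its equation, the blowup of $\PP'$ along $W^{++}$. So $\hX$ is smooth,
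projective, and rational. The blowdown restricts to a morphism
$c \colon \hX \to \tX$ which is an isomorphism away from $\Pi$. In particular,
\emph{$X$ is rational.} Put $Z' \coloneqq E' \cap \hX$ and
$\hat\pi \coloneqq \pi \circ c$.

\begin{lemma}\label{special-facts}
We have $\omega_{\hX} \cong (c^*\omega_{\tX})(Z') \cong \sO(-2\xi - Z')$, and
$c_*\sO(jZ') = \sO_{\tX}$ for $j = 0,1$.
\end{lemma}

\begin{proof}
The center $\Pi$ has codimension $3$ in $\PP(\sO \oplus \cF)$, and $\hX$ has
class $2H+2h-E'$, so the first claim is adjunction. For the second, $\sO(iE')$
pushes forward to $\sO$ for $0 \leq i \leq 2$. Hence the resolution
$\sO((j+1)E' - 2H - 2h) \to \sO(jE')$ of $\sO_{\hX}(jZ')$ pushes forward to the
resolution $\sO(-2H-2h) \to \sO$ of $\sO_{\tX}$.
\end{proof}

\subsection{The untwisted category}
Define
\[
\hKu(X) \coloneqq \{ F \in \Db(\hX) \mid
\hat\pi_*F = \hat\pi_*(F(Z')) = \hat\pi_*(F(Z'-H)) = 0 \}.
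\]
The next result parallels \cite[\S4.3]{CPZ} and \cite[Theorem 4.2]{Xie}.

\begin{prop}\label{special-category}
The category $\hKu(X)$ is crepant over $\cC$. It is admissible in $\Db(\hX)$ and
equivalent to $\Db(W^{++})$.
\end{prop}

\begin{proof}
Put $F_j \coloneqq c_*(F(jZ'))$. Then $F \in \hKu(X)$ if and only if
$\pi_*F_0 = 0$ and $F_1 \in \cC$. By Lemma~\ref{special-facts}, this holds for
$F = c^*G$ with $G \in \cC^\perf$. For any $F \in \hKu(X)$, the cone of
$F_0 \to F_1$ is pushed forward from the section $\Pi$ and is killed by $\pi_*$,
so it is zero. Lemma~\ref{criterion} with $\Delta = Z'$ gives the first claim.

Let $\cD \coloneqq \hat\pi^*\Db(\PP^3)$. Since $\xi = H+h-Z'$, the category
$\hKu(X)$ is the right orthogonal to $\cD(-Z')$, $\cD$, and $\cD(\xi)$. Orlov's
formulas \cite{Orlov} for the codimension $2$ blowup $\hX \to \PP'$ and the
$\PP^2$-bundle $\PP' \to \PP^3$ give the first of the semiorthogonal
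decompositions
\[
\Db(\hX) = \langle \cW, \cD, \cD(\xi), \cD(2\xi) \rangle
= \langle \cD(-Z'), \cW, \cD, \cD(\xi) \rangle,
\]
with $\cW \simeq \Db(W^{++})$. The second follows by Serre duality, because
$\cD(2\xi) \otimes \omega_{\hX} = \cD(-Z')$. Thus $\hKu(X)$ is the left mutation
of $\cW$ through $\cD(-Z')$, which is admissible and equivalent to $\cW$
\cite{BK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-special}]
We have seen that $X$ is rational and that $W^{++}$ is a smooth projective
Calabi--Yau threefold. Proposition~\ref{swap} did not require $\theta$ to be
general, so $\cC$ is crepant over $\Ku(X)$. By Proposition~\ref{special-category}
and transitivity, $\Db(W^{++})$ is a crepant categorical resolution of $\Ku(X)$.
\end{proof}

\end{document}
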